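\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{\bf\Large Two-Sided Estimates for Every Singular Value of a Commutator
on Metric Measure Spaces
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 47B47; Secondary 42B20, 46E36, 47B06, 30L15.
\endgraf\emph{Key words and phrases}. commutator, singular value,
approximation number, mean oscillation, nonlocal Poincar\'e inequality,
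metric measure space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract.}\quad
Let $(X,\rho,\mu)$ be an unbounded connected doubling space that either
supports a $q$-Poincar\'e inequality with $q$ below its lower dimension or
is annularly connected. Let $T$ be a nondegenerate Calder\'on--Zygmund
operator with a sufficiently regular kernel. We prove that the singular
values of its commutators satisfy
\[
 s_n([b,T])\sim m_b^*(n)\qquad\text{for all }b\in\BMO\text{ and all }n\in\mathbb N,
\]
where $m_b^*$ is the decreasing rearrangement of the mean oscillation of $b$
over balls. On $\mathbb R^d$, $d\ge2$, any H\"older regularity of the kernel
suffices. For smoother kernels, the estimate also holds for the approximation
numbers on $L^p(w)$, with $p\in(1,\infty)$ and $w\in A_p$. On complete Ahlfors
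$d$-regular spaces with a $d$-Poincar\'e inequality, $d>1$, we deduce that
$\liminf_n n^{1/d}s_n([b,T])$ is comparable to the Sobolev seminorm of $b$,
and we determine, up to constants, which sequences occur as singular values
of commutators. The estimate fails on the line and on a double cone.
The proofs combine a Poincar\'e inequality that uses one level set of the
mean oscillation with sparse domination modulo finite rank.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The commutator $[b,T]f:=bTf-T(bf)$ of a function $b$ and a singular integral
$T$ behaves like a derivative of $b$: the faster its singular values
$s_n([b,T])$ decay, the smoother $b$ is. This link is a principal motivation
for describing Sobolev spaces on metric measure spaces by level sets of
differences or of mean oscillations; see \cite{HK,HYYZ}. The existing theory
compares a norm of the whole sequence of singular values with a norm of $b$.
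Here we determine each singular value separately, up to constants that depend
neither on $b$ nor on $n$.

\subsection{Background}

On a metric measure space $(X,\rho,\mu)$, write $V(x,r):=\mu(B(x,r))$ and
$b_E:=\fint_Eb\,d\mu$. The mean oscillation of $b\in L^1_{\rm loc}(\mu)$ and
the natural scale invariant measure on $X\times(0,\infty)$ are
\[
 m_b(x,r):=\fint_{B(x,r)}\left|b-b_{B(x,r)}\right|d\mu
 \quad\text{and}\quad
 d\nu(x,r):=\frac{d\mu(x)\,dr}{rV(x,r)}.
\]
Thus $\|b\|_{\BMO}=\sup m_b$. The decreasing rearrangement of $m_b$ is
\[
 m_b^*(t):=\inf\{\lambda>0:\nu(\{m_b>\lambda\})\le t\},\qquad t>0.
\]

Let first $T$ be a Riesz transform on $\mathbb R^d$, $d\ge2$. Boundedness and
compactness of $[b,T]$ were characterized by Coifman, Rochberg, and Weiss
\cite{CRW} and by Uchiyama \cite{Uchiyama}. Janson and Wolff \cite{JW} showed
that $[b,T]$ is in the Schatten class $S^r$ exactly when $b$ is in a Besov
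space, if $r>d$, and exactly when $b$ is constant, if $r\le d$. Rochberg and
Semmes \cite{RS} proved that the Schatten--Lorentz norms of $[b,T]$ are
comparable to the corresponding Lorentz norms of $m_b$. The endpoint class
$S^{d,\infty}$ corresponds to $\dot W^{1,d}(\mathbb R^d)$
\cite{CST,LMSZ,Frank}, and Frank, Sukochev, and Zanin \cite{FSZ} found the
Weyl asymptotics for symbols in this space. The most general results that we
know are those of Hyt\"onen \cite{Hy}, who used his work with Korte \cite{HK}
to extend the norm equivalences to nondegenerate kernels, $A_2$ weights, and
doubling metric measure spaces.

These norm equivalences give no lower bound for a prescribed singular value.
For instance, they say nothing about a symbol for which $n^{1/d}s_n([b,T])$
is bounded only along a subsequence. In dimension one there is no such lower
bound, because a commutator with the Hilbert transform can have rank one.

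For nonlocal functionals, the analogous step from all level sets to a single
one has been taken. Bourgain and Nguyen \cite{BN} bounded the Sobolev energy
by a limit inferior of measures of level sets of differences, and Nguyen
\cite{Nguyen} proved a Poincar\'e inequality that involves only one level
set. Dai, Hyt\"onen, Yang, Yuan, and Zhao \cite{DHYYZ} recently established
both results, with sharp ranges of parameters, on complete doubling
Poincar\'e spaces. Their work is our starting point. We show that the same
phenomenon governs the spectrum of a commutator, and that it does not require
a Poincar\'e inequality on the space.

\subsection{Main Results}

Throughout, $(X,\rho)$ is a connected unbounded metric space and $\mu$ is a
doubling Borel regular measure, positive and finite on balls. There are then
a \emph{lower dimension} $d>0$ and an \emph{upper dimension} $D<\infty$ such
that
\begin{equation}\label{eq:dim}
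 \left(\frac Rr\right)^d\lesssim\frac{V(x,R)}{V(x,r)}
 \lesssim\left(\frac Rr\right)^D,\qquad x\in X,\quad 0<r\le R;
\end{equation}
see \cite[Chapter~3]{BB}. We say that $X$ supports a
\emph{$q$-Poincar\'e inequality} if there is $\Lambda\ge1$ such that
\[
 \fint_B|u-u_B|\,d\mu\lesssim r_B
 \left(\fint_{\Lambda B}g^q\,d\mu\right)^{1/q}
\]
for all balls $B$, all $u\in L^1_{\rm loc}(\mu)$, and all upper gradients $g$
of $u$. We call $X$ \emph{annularly connected} if there is $A\ge2$ such that,
for all $z\in X$ and $r>0$, any two points of $B(z,2r)\setminus B(z,r)$ lie in
a connected subset of $B(z,Ar)\setminus B(z,r/A)$; compare \cite{Mackay}.

Put $V(x,y):=V(x,\rho(x,y))$. A \emph{Calder\'on--Zygmund operator} is a
bounded operator $T$ on $L^2(\mu)$ such that
$Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ off the support of $f$ whenever this support
is bounded, where, for some $\eta\in(0,1]$,
\begin{equation}\label{eq:CZ}
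 |K(x,y)|\lesssim\frac1{V(x,y)},\qquad
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim
 \frac{\rho(x,x')^\eta}{\rho(x,y)^\eta V(x,y)}
\end{equation}
for $x\neq y$ and $\rho(x,x')\le\rho(x,y)/2$. As in \cite{Hy21,Hy}, $T$ is
\emph{nondegenerate} if there are $c_K,C_K>0$ such that, for all $y\in X$ and
$r>0$, some $x\in X$ satisfies
\begin{equation}\label{eq:nondeg}
 r\le\rho(x,y)\le C_Kr\quad\text{and}\quad
 |K(x,y)|+|K(y,x)|\ge\frac{c_K}{V(y,r)}.
\end{equation}
We say that $T$ has \emph{approximation order} $\beta>0$ if, for every ball
$B$ and every $L\in\mathbb N$, there are bounded measurable functions
$u_1,\dots,u_L,v_1,\dots,v_L$ with
\begin{equation}\label{eq:order}
 \left|K(x,y)-\sum_{i=1}^Lu_i(x)v_i(y)\right|\lesssim\frac{L^{-\beta}}{\mu(B)},
 \qquad x\in B,\quad y\in X\setminus2B.
\end{equation}
This always holds with $\beta=\eta/D$: cover $B$ by at most $L$ balls of
radius comparable to $L^{-1/D}r_B$ and freeze $x$ on each of them. For smooth
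homogeneous kernels on $\mathbb R^d$ or on a Carnot group, piecewise Taylor
approximation gives \eqref{eq:order} for every $\beta$.

For $p\in(1,\infty)$ and a Muckenhoupt weight $w\in A_p(\mu)$, the
\emph{approximation numbers} of an operator $U$ on $L^p(w)$ are
\[
 a_n(U):=\inf\left\{\|U-R\|_{L^p(w)\to L^p(w)}:\rank R<n\right\},
 \qquad n\in\mathbb N.
\]
When $p=2$, they are the singular values $s_n(U)$.

\begin{theorem}\label{thm:main}
Assume one of the following.
\begin{enumerate}[\rm(a)]
\item $X$ supports a $q$-Poincar\'e inequality for some $q\in[1,d)$. In this
case let $d_*:=d$.
\item $X$ is annularly connected. In this case let $d_*:=1$.
\end{enumerate}
Let $p\in(1,\infty)$ and $w\in A_p(\mu)$. Let $T$ be a nondegenerate
Calder\'on--Zygmund operator of approximation order $\beta$, where
\begin{equation}\label{eq:beta}
 \beta>\frac1{d_*},\qquad\text{or}\qquad
 p=2\ \text{ and }\ \beta>\frac1{d_*}-\frac12.
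\end{equation}
Then, for all complex-valued $b\in\BMO$ and all $n\in\mathbb N$,
\begin{equation}\label{eq:main}
 a_n([b,T])\sim m_b^*(n),
\end{equation}
with constants independent of $b$ and $n$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item On $\mathbb R^d$ with $d\ge2$ and on nonabelian Carnot groups,
\eqref{eq:main} holds on $L^2(w)$ for every nondegenerate
Calder\'on--Zygmund operator. For Riesz transforms it holds on every
$L^p(w)$. To our knowledge, it is new even for Riesz transforms on
unweighted $L^2(\mathbb R^d)$.
\item The case $n=1$ is the boundedness criterion, and the limit $n\to\infty$
gives the essential norm on $L^2(w)$. Taking Lorentz norms in $n$ recovers,
under our hypotheses, the Schatten--Lorentz equivalences recalled above.
Membership in a two-sided ideal of operators on a Hilbert space depends only
on the singular values up to constants, so \eqref{eq:main} decides the
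membership of $[b,T]$ in every such ideal.
\item Case (b) includes spaces with no Poincar\'e inequality, such as the
unbounded Sierpi\'nski carpet. There $D<2$, so \eqref{eq:beta} holds for
$p=2$ and $\eta=1$.
\item The estimate fails on $\mathbb R$. It also fails on an Ahlfors
$d$-regular space that supports a $q$-Poincar\'e inequality for every $q>d$;
see Proposition~\ref{prop:sharp}. We do not claim that \eqref{eq:beta} is
optimal, and we do not treat bounded spaces.
\end{enumerate}
\end{remark}

Our second result concerns the critical rate of decay. Recall that $X$ is
\emph{Ahlfors $d$-regular} if $V(x,r)\sim r^d$. The Haj\l asz--Sobolev
seminorm $\|b\|_{\dot M^{1,d}}\in[0,\infty]$ is the infimum of
$\|g\|_{L^d(\mu)}$ over all $g\ge0$ with
$|b(x)-b(y)|\le\rho(x,y)[g(x)+g(y)]$ for $x,y$ outside a null set.

\begin{theorem}\label{thm:critical}
Let $X$ be complete and Ahlfors $d$-regular, $d\in(1,\infty)$, and let it
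support a $d$-Poincar\'e inequality. Let $p$, $w$, and $T$ be as in
Theorem~\ref{thm:main} with $d_*=d$.
\begin{enumerate}[\rm(i)]
\item For all $b\in\BMO$ and all $n\le n'$,
\[
 n^{1/d}a_n([b,T])\lesssim(n')^{1/d}a_{n'}([b,T]).
\]
In particular, $\|b\|_{\BMO}\lesssim n^{1/d}a_n([b,T])$ for every $n$.
\item For all $b\in\BMO$,
\[
 \liminf_{n\to\infty}n^{1/d}a_n([b,T])\sim\sup_nn^{1/d}a_n([b,T])
 \sim\|b\|_{\dot M^{1,d}}.
\]
\item Conversely to {\rm(i)}, let $\{\alpha_n\}$ be a nonincreasing positive
sequence with $n^{1/d}\alpha_n\le C(n')^{1/d}\alpha_{n'}$ for all $n\le n'$.
Then there is a bounded Lipschitz function $b$ with
$a_n([b,T])\sim\alpha_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Parts (i) and (ii) are spectral counterparts of the Poincar\'e
inequality and the liminf bound in \cite[Theorems~1.1 and~1.3]{DHYYZ}. Parts
(i) and (iii) describe all possible sequences of singular values, up to
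constants. By contrast, the singular values of a Hankel operator on the line
can be any nonincreasing sequence; see \cite[Chapter~12]{Peller}.
\item On $\mathbb R^d$, $d\ge2$, the quantized derivative of $b$ is its
commutator with the sign of the Dirac operator. By \cite{FSZ}, its singular
values satisfy $n^{1/d}s_n\to\kappa_d\|\nabla b\|_{L^d}$ when
$b\in\dot W^{1,d}(\mathbb R^d)$. Its anticommutators with the Dirac matrices
are the commutators of $b$ with the Riesz transforms, up to a constant matrix
factor. Hence (ii) shows that $n^{1/d}s_n\to\infty$ for every other
$b\in\BMO$. The Weyl law therefore holds with no a priori regularity of $b$.
\end{enumerate}
\end{remark}

The proof has three ingredients. The first is that $m_b^*$ cannot drop
quickly: for some $\theta>1$, the sequence $n^{1/\theta}m_b^*(n)$ is
increasing up to a constant. We obtain this from an inequality that bounds
the oscillation on a ball by a \emph{small} multiple of the oscillations on
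much smaller balls. In case (a) this is a form of the macroscopic Poincar\'e
inequality of \cite{HK}, which is studied further in \cite{BPY}. In case (b)
we deduce it from the fact that a bounded number of small balls cannot
separate the space, in the spirit of \cite{Mackay}.

The second ingredient is an approximation of $[b,T]$ whose rank is
proportional to the number of dyadic cubes with large oscillation. We remove
these cubes from the sparse domination algorithm of Lerner, Ombrosi, and
Rivera-R\'ios \cite{LOR}, after adding their branching points as in the tree
approximation of \cite{CDPX}.

The third ingredient is a trace estimate in the style of \cite{RS}, which
bounds $m_b^*(n)$ by an average of the first $n$ approximation numbers. The
first two ingredients let us discard all but the last terms of this average.
A similar passage from averaged to termwise bounds appears in \cite{EE} for
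Toeplitz operators, where regular decay is a hypothesis. For commutators it
turns out to be automatic.

Section~\ref{sec:count} proves the counting estimates for oscillations, and
Section~\ref{sec:op} proves Theorem~\ref{thm:main}.
Section~\ref{sec:critical} adapts the lower envelope construction of
\cite[Lemma~4.3]{DHYYZ} to reach the exponent $d$ and proves
Theorem~\ref{thm:critical}. Section~\ref{sec:sharp} contains the
counterexamples.

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ when also $g\lesssim f$.
Constants may depend on $X$, $p$, $w$, and $T$, but not on $b$, on the level
$\lambda$, or on the cubes involved. The symbol $\sharp$ denotes cardinality,
$M$ is the uncentered Hardy--Littlewood maximal operator, $p'$ is the
conjugate exponent of $p$, and $\langle f,g\rangle:=\int fg\,d\mu$.

\section{Counting Large Oscillations}\label{sec:count}

We first pass to dyadic cubes. We then prove a contraction inequality for
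their oscillations and deduce the counting estimate from it.

\subsection{Dyadic Cubes}

By \cite[Theorem~2.2]{HKa}, for each small $\delta>0$ there are Borel
partitions $\D_k$ of $X$, $k\in\mathbb Z$, such that $\D_{k+1}$ refines $\D_k$
and each $Q\in\D_k$ has a center $x_Q$ with
\[
 B(x_Q,r_Q/3)\subset Q\subset B(x_Q,2r_Q),\qquad r_Q:=\delta^k.
\]
Using \eqref{eq:dim}, we fix $\delta\le\frac1{100}$ and then $c_0>0$ such that
\begin{equation}\label{eq:child}
 2c_0\mu(Q)\le\mu(P)\le\tfrac12\mu(Q)\qquad\text{for every child $P$ of $Q$.}
\end{equation}
Let $\D:=\bigcup_k\D_k$ and $B_Q:=B(x_Q,8r_Q)$. Then $2B_P\subset B_Q$
whenever $P\subsetneq Q$. For $b\in\BMO$, define
\[
 \omega_Q:=\fint_{B_Q}|b-b_{B_Q}|\,d\mu,\qquad
 N(\lambda):=\sharp\{Q\in\D:\omega_Q>\lambda\},\qquad
 \omega_n^*:=\inf\{\lambda>0:N(\lambda)<n\}.
\]
We often use that $\fint_E|b-b_{B_Q}|\,d\mu\lesssim\omega_Q$ when
$E\subset B_Q$ and $\mu(E)\gtrsim\mu(Q)$.

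\begin{lemma}\label{lem:compare}
There is a constant $C$ such that, for all $\lambda>0$,
\[
 \nu(\{m_b>C\lambda\})\le CN(\lambda)\quad\text{and}\quad
 N(C\lambda)\le C\nu(\{m_b>\lambda\}).
\]
\end{lemma}

\begin{proof}
The sets $Q\times(\delta r_Q,r_Q]$ partition $X\times(0,\infty)$ and have
$\nu$-measure $\sim1$. On each of them $B(x,r)\subset B_Q$, so
$m_b\lesssim\omega_Q$. The sets $Q\times(10r_Q,20r_Q]$ are pairwise disjoint
and also have $\nu$-measure $\sim1$. On each of them $B(x,r)\supset B_Q$, so
$m_b\gtrsim\omega_Q$.
\end{proof}

A family $\mathcal S\subset\D$ is \emph{sparse} if there are pairwise disjoint
sets $E_Q\subset Q$, $Q\in\mathcal S$, with $\mu(E_Q)\ge\mu(Q)/4$.

\begin{lemma}\label{lem:sparse}
Every finite family $\mathcal F\subset\D$ is a disjoint union of sparse
families $\mathcal F^i$, $i\ge0$, with
$\sharp\mathcal F^0\ge\frac12\sharp\mathcal F$ and
$\sharp\mathcal F^i\le2^{-i}\sharp\mathcal F$.
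\end{lemma}

\begin{proof}
Inclusion makes $\mathcal F$ a finite forest. Let $\mathcal F^0$ consist of
the nodes with at most one immediate successor. The remaining nodes are no
more numerous than the leaves, so
$\sharp\mathcal F^0\ge\frac12\sharp\mathcal F$. For $Q\in\mathcal F^0$, let
$E_Q$ be $Q$ with its immediate successor, if any, removed. These sets are
pairwise disjoint, and $\mu(E_Q)\ge\mu(Q)/2$ by \eqref{eq:child}. Now repeat
the argument for $\mathcal F\setminus\mathcal F^0$.
\end{proof}

\subsection{A Contraction Inequality}

The next lemma regularizes $b$ at a variable scale. We use a constant scale
in this section and a variable one in Section~\ref{sec:critical}.

\begin{lemma}\label{lem:smooth}
Let $X$ support a $q$-Poincar\'e inequality with dilation $\Lambda$. Let
$Q\in\D$, and let $\ell:X\to(0,r_Q]$ be $\frac\delta{16}$-Lipschitz and
bounded away from zero. For $x\in X$, let $P(x)$ be the cube containing $x$
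with $\delta r_{P(x)}<\ell(x)\le r_{P(x)}$. Then there is a disjoint family
$\mathcal P\subset\{P(x):x\in B_Q\}$ of subsets of $2B_Q$ such that
\begin{equation}\label{eq:smooth}
 \omega_Q\lesssim\sum_{P\in\mathcal P}\frac{\mu(P)}{\mu(Q)}\omega_P
 +r_Q\left(\fint_{\Lambda B_Q}
 \left[\frac{\omega_{P(x)}}{\ell(x)}\right]^qd\mu(x)\right)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
If $P=P(x)$ and $y\in P$, then
$\frac34\delta r_P\le\ell(y)\le2r_P$, and hence
$B(y,2\ell(y))\subset B_P$. Define
\[
 \phi(x,y):=\left(1-\frac{\rho(x,y)}{\ell(x)}\right)_+,\qquad
 u(x):=\frac{\int\phi(x,y)b(y)\,d\mu(y)}{\int\phi(x,y)\,d\mu(y)}.
\]
The denominator is comparable to $V(x,\ell(x))$. If
$\rho(x,x')\le\ell(x)/4$, then $\phi(x,\cdot)$ and $\phi(x',\cdot)$ vanish
outside $B(x,2\ell(x))$ and differ by at most $C\rho(x,x')/\ell(x)$.
Subtracting the constant $b_{B_{P(x)}}$ from $b$, we find
\[
 |u(x)-u(x')|\lesssim\frac{\rho(x,x')}{\ell(x)}\,\omega_{P(x)}.
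\]
Thus $u$ is locally Lipschitz, and $C\omega_{P(x)}/\ell(x)$ is an upper
gradient of $u$ by \cite[Lemma~6.2.6]{HKST}. The Poincar\'e inequality bounds
$\fint_{B_Q}|u-u_{B_Q}|\,d\mu$ by a multiple of the last term in
\eqref{eq:smooth}.

Let $\mathcal P$ consist of the maximal cubes among $P(x)$, $x\in B_Q$. They
cover $B_Q$ and lie in $2B_Q$. On $P\in\mathcal P$ we have
$|u-b_{B_P}|\lesssim\omega_P$, so
$\int_P|b-u|\,d\mu\lesssim\mu(P)\omega_P$. It remains to use
\[
 \omega_Q\le2\fint_{B_Q}|b-u|\,d\mu+2\fint_{B_Q}|u-u_{B_Q}|\,d\mu.\qedhere
\]
\end{proof}

For $\Lambda\ge1$, $m\in\mathbb N$, and $Q\in\D_k$, let
\[
 \mathcal N_m(Q):=\{P\in\D_{k+m}:P\cap\Lambda B_Q\neq\emptyset\}.
\]
By doubling, $\sharp\mathcal N_m(Q)$ is bounded in terms of $m$ and
$\Lambda$. Each cube belongs to at most $N_\Lambda$ of the families
$\mathcal N_m(Q)$, where $N_\Lambda$ \emph{does not depend on $m$}. Also,
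$\mu(P)\lesssim\delta^{md}\mu(Q)$ for $P\in\mathcal N_m(Q)$.

\begin{proposition}\label{prop:contract}
In case {\rm(a)} of Theorem~\ref{thm:main}, let $\theta\in(q,d)$ be arbitrary.
In case {\rm(b)}, let $\theta>1$ be sufficiently close to $1$. Then there are
$\Lambda$, $m$, and $\varepsilon>0$ with
$\varepsilon N_\Lambda\le2^{-\theta}$ such that
\begin{equation}\label{eq:contract}
 \omega_Q^\theta\le\varepsilon\sum_{P\in\mathcal N_m(Q)}\omega_P^\theta
 \qquad\text{for all $b\in\BMO$ and $Q\in\D$.}
\end{equation}
\end{proposition}

\begin{proof}
In case (a), apply Lemma~\ref{lem:smooth} with $\ell\equiv\delta^mr_Q$. By
H\"older's inequality,
\[
 \omega_Q^\theta\lesssim\delta^{-m\theta}
 \sum_{P\in\mathcal N_m(Q)}\frac{\mu(P)}{\mu(Q)}\omega_P^\theta
 \lesssim\delta^{m(d-\theta)}\sum_{P\in\mathcal N_m(Q)}\omega_P^\theta.
\]
It suffices to take $m$ large.

In case (b), we will find $\Lambda$ such that, for every $\varepsilon_1>0$,
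there is $m$ with
\begin{equation}\label{eq:one}
 \omega_Q\le\varepsilon_1\sum_{P\in\mathcal N_m(Q)}\omega_P.
\end{equation}
Take $\varepsilon_1=1/(4N_\Lambda)$. H\"older's inequality then gives
\eqref{eq:contract} with
$\varepsilon=\varepsilon_1^\theta\sup_Q[\sharp\mathcal N_m(Q)]^{\theta-1}$,
and this is admissible when $\theta$ is close to $1$. To prove
\eqref{eq:one}, we may assume that $b$ is real. Put $r:=\delta^mr_Q$. A
\emph{chain} is a finite sequence of points whose consecutive distances are
less than $r$. Any two points of a connected set are joined by a chain in
that set.

\emph{Step 1: Avoiding a few small balls.}
Let $x\ne y$ be in $B_Q$. Since $X$ is connected and unbounded, some $z$
satisfies $\rho(z,x)=6\rho(x,y)$. Annular connectivity at $z$, with radius
$4\rho(x,y)$, shows that $x$ and $y$ are joined by a chain in
$\Lambda_0B_Q$, where $\Lambda_0$ depends only on $A$. Set
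$\Lambda:=\Lambda_0+A$.

Fix $k_0\in\mathbb N$, and let $Z\subset X$ have at most $k_0$ points. Start
with $Z':=Z$ and $t:=4Ar$. As long as two points of $Z'$ are at distance less
than $4At$, delete one of them and replace $t$ by $10A^2t$. Every point of
$Z$ stays within distance $t/(2A)$ of $Z'$. At the end, $Z'$ is
$4At$-separated, $t\le C(k_0)r$, and
\[
 \bigcup_{z\in Z}B(z,2r)\subset\bigcup_{z\in Z'}B(z,t/A).
\]
Take $m$ so large that $C(k_0)r\le r_Q$.

Let $x,y\in B_Q\setminus\bigcup_{z\in Z'}B(z,t)$, and join them by a chain in
$\Lambda_0B_Q$. Each maximal run of this chain inside a ball $B(z,t)$,
$z\in Z'$, is preceded and followed by points of
$B(z,2t)\setminus B(z,t)$. Replace the run by a chain joining these two
points in $B(z,At)\setminus B(z,t/A)$. By separation, the new points also
avoid the balls $B(z',t/A)$ for all other $z'\in Z'$. Hence
\begin{equation}\label{eq:chain}
 \text{$x$ and $y$ are joined by a chain in }
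 \Lambda B_Q\setminus\bigcup_{z\in Z}B(z,2r).
\end{equation}

\emph{Step 2: Level sets.}
Let $v:=b_P$ on each cube $P$ with $r_P=r$. For $\lambda\in\mathbb R$, call
$P\in\mathcal N_m(Q)$ \emph{critical} if $B(x_P,3r)$ meets both
$\{v>\lambda\}$ and $\{v\le\lambda\}$. Let $k(\lambda)$ be the number of
critical cubes. Every cube of this generation that meets $B(x_P,3r)$ lies in
$B_P$. So the oscillation of $v$ on $B(x_P,3r)$ is at most $C\omega_P$, and
\begin{equation}\label{eq:coarea}
 \int_{\mathbb R}k(\lambda)\,d\lambda\lesssim
 \sum_{P\in\mathcal N_m(Q)}\omega_P.
\end{equation}

Suppose that $k(\lambda)\le k_0$, and let $Z$ be the set of centers of the
critical cubes. The chain in \eqref{eq:chain} avoids all critical cubes, so
it cannot pass between $\{v>\lambda\}$ and $\{v\le\lambda\}$. One of these
two sets therefore meets $B_Q$ only inside $\bigcup_{z\in Z'}B(z,t)$, and
\eqref{eq:dim} bounds the measure of this union. Together with the trivial
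estimate when $k(\lambda)>k_0$, this gives, for all $\lambda$,
\[
 \frac{\min\{\mu(B_Q\cap\{v>\lambda\}),\,\mu(B_Q\cap\{v\le\lambda\})\}}
 {\mu(B_Q)}
 \le\left[\frac1{k_0}+C'(k_0)\delta^{md}\right]k(\lambda).
\]
Integrating in $\lambda$ and using \eqref{eq:coarea}, we get
\[
 \fint_{B_Q}\fint_{B_Q}|v(x)-v(y)|\,d\mu(x)\,d\mu(y)\lesssim
 \left[\frac1{k_0}+C'(k_0)\delta^{md}\right]
 \sum_{P\in\mathcal N_m(Q)}\omega_P,
\]
with a constant independent of $k_0$ and $m$. Moreover,
$\fint_{B_Q}|b-v|\,d\mu\lesssim\delta^{md}\sum_{P\in\mathcal N_m(Q)}\omega_P$.
Choosing first $k_0$ and then $m$ large proves \eqref{eq:one}.
\end{proof}

\subsection{The Counting Estimate}

Fix $\theta$ as in Proposition~\ref{prop:contract} and an exponent
$\sigma\in[\theta,\infty)$. Define
\[
 \Omega_Q:=\left(\fint_{B_Q}|b-b_{B_Q}|^\sigma\,d\mu\right)^{1/\sigma}.
\]

\begin{proposition}\label{prop:count}
There is $C_1\ge1$ such that, for all $\lambda>0$ and $t\ge C_1$,
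\begin{equation}\label{eq:count}
 \sharp\{Q\in\D:\Omega_Q>t\lambda\}\lesssim t^{-\theta}N(\lambda).
\end{equation}
Moreover,
\begin{equation}\label{eq:regular}
 \omega_n^*\lesssim\left(\frac{n'}n\right)^{1/\theta}\omega_{n'}^*
 \quad\text{for }n\le n',\qquad\text{and}\qquad
 \omega_n^*\sim m_b^*(n).
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq:count}, we may assume that $N(\lambda)<\infty$. Let $C_0\ge1$
satisfy $C_0^\theta\ge\varepsilon\sup_Q\sharp\mathcal N_m(Q)$, and put
$e_Q:=(\omega_Q-C_0\lambda)_+$. The sequence $e$ is finitely supported, and
\[
 \omega_P\le\lambda+C_0\lambda\one_{\{\omega_P>\lambda\}}+e_P.
\]
Insert this in \eqref{eq:contract} and use Minkowski's inequality. The
constant term $\lambda$ contributes at most $C_0\lambda$, so
\[
 e_Q^\theta\le\varepsilon\sum_{P\in\mathcal N_m(Q)}
 \left[C_0\lambda\one_{\{\omega_P>\lambda\}}+e_P\right]^\theta.
\]
Sum over $Q$. Since $\varepsilon N_\Lambda\le2^{-\theta}$, we obtain
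$\|e\|_{\ell^\theta}\le\frac12[C_0\lambda N(\lambda)^{1/\theta}+\|e\|_{\ell^\theta}]$.
Thus
\begin{equation}\label{eq:excess}
 \sum_{Q\in\D}e_Q^\theta\le C_0^\theta\lambda^\theta N(\lambda).
\end{equation}

We now pass to $\Omega_Q$. The local dyadic Fefferman--Stein inequality
\cite{FS}, whose proof uses only the dyadic structure and \eqref{eq:child},
states that
\[
 \int_{Q'}|b-b_{Q'}|^\sigma\,d\mu\lesssim\int_{Q'}
 \left[\sup_{P\subset Q'}\one_P\fint_P|b-b_P|\,d\mu\right]^\sigma d\mu,
 \qquad Q'\in\D.
\]
Let $\widehat Q$ be the parent of $Q$, and let $Q'$ range over the boundedly
many cubes of the generation of $Q$ that meet $B_Q$. They lie in
$B_{\widehat Q}$. Since
$\fint_P|b-b_P|\,d\mu\lesssim\omega_P\le C_0\lambda+e_P$, it follows that
\[
 \Omega_Q\le C\lambda+Ce_{\widehat Q}+C\sum_{Q'}
 \left[\sum_{P\subset Q'}\frac{\mu(P)}{\mu(Q')}e_P^\sigma\right]^{1/\sigma}.
\]
Using $\theta\le\sigma$, \eqref{eq:child}, and \eqref{eq:excess}, we find
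\[
 \sum_{Q\in\D}(\Omega_Q-C\lambda)_+^\theta\lesssim
 \sum_{P\in\D}e_P^\theta\sum_{Q'\supset P}
 \left[\frac{\mu(P)}{\mu(Q')}\right]^{\theta/\sigma}
 \lesssim\lambda^\theta N(\lambda).
\]
Chebyshev's inequality gives \eqref{eq:count}.

If $\lambda>\omega_{n'}^*$, then $N(\lambda)<n'$. As $\omega_Q\le\Omega_Q$,
\eqref{eq:count} gives $N(t\lambda)<n$ for $t=C(n'/n)^{1/\theta}$ with $C$
large. This is the first estimate in \eqref{eq:regular}. By
Lemma~\ref{lem:compare}, there is an integer $C$ with
$\omega_{Cn}^*\lesssim m_b^*(n)\lesssim\omega^*_{\lceil n/C\rceil}$. The
first estimate shows that both ends are comparable to $\omega_n^*$.
\end{proof}

\section{Approximation Numbers of Commutators}\label{sec:op}

We work under the hypotheses of Theorem~\ref{thm:main}. By \eqref{eq:beta},
we can choose $\theta>1$ in Proposition~\ref{prop:contract} and then
$\tau\in(0,\theta)$ so that
\begin{equation}\label{eq:tau}
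 \beta\tau>1,\qquad\text{or}\qquad p=2\ \text{ and }\ \theta+2\beta\tau>2.
\end{equation}
The Muckenhoupt classes are open \cite[Chapter~I]{ST}. We can therefore fix
$\sigma>\max\{2,\theta,p,p'\}$ so large that
\begin{equation}\label{eq:open}
 w\in A_{p/\sigma'}(\mu)\quad\text{and}\quad w^{1-p'}\in A_{p'/\sigma'}(\mu).
\end{equation}
Write $\mathsf A_Bf:=(\fint_B|f|^{\sigma'}d\mu)^{1/\sigma'}$. For a sparse
family $\mathcal S$ and a fixed $C\ge1$, the disjointness of the sets $E_Q$
and the weighted maximal theorem give
\begin{align}\label{eq:form}
 \sum_{Q\in\mathcal S}\mu(Q)\,\mathsf A_{CB_Q}f\,\mathsf A_{CB_Q}g
 &\le4\int_X\left[M(|f|^{\sigma'})M(|g|^{\sigma'})\right]^{1/\sigma'}d\mu\notag\\
 &\lesssim\|f\|_{L^p(w)}\|g\|_{L^{p'}(w^{1-p'})}.
\end{align}
We also use the standard fact that $T$, $M$, and the maximal truncation
\[
 T_*f(x):=\sup_{r>0}\left|\int_{X\setminus B(x,r)}K(x,y)f(y)\,d\mu(y)\right|
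\]
are of weak type $(1,1)$ with respect to $\mu$; see \cite{CW,Christ}.

\subsection{The Upper Bound}

\begin{proposition}\label{prop:upper}
Let $b\in\BMO$ and $\lambda>0$ with $N(\lambda)<\infty$. Then there is an
operator $R$ with
\[
 \rank R\lesssim N(\lambda)\quad\text{and}\quad
 \|[b,T]-R\|_{L^p(w)\to L^p(w)}\lesssim\lambda.
\]
Consequently, $a_n([b,T])\lesssim\omega_n^*$ for all $n\in\mathbb N$.
\end{proposition}

\begin{proof}
\emph{Step 1: The exceptional cubes.}
Write $N:=N(\lambda)$ and $\mathcal B_0:=\{Q:\Omega_Q>C_1\lambda\}$. Let
$\mathcal B$ consist of $\mathcal B_0$ and of all cubes having at least two
children that contain members of $\mathcal B_0$. The added cubes are
branching nodes of a forest with at most $\sharp\mathcal B_0$ leaves. Hence
$\sharp\mathcal B\le2\sharp\mathcal B_0\lesssim N$ by \eqref{eq:count}. If
$Q\notin\mathcal B$, then $\Omega_Q\le C_1\lambda$, and at most one child of
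$Q$ contains members of $\mathcal B$.

For bounded $f$ with bounded support, define
\[
 H_Qf:=\one_Q[b,T](f\one_{B_Q})\quad\text{and}\quad
 G_Q:=H_Q-\sum_{P\text{ child of }Q}H_P.
\]
The operator $G_Q$ has kernel $[b(x)-b(y)]K(x,y)\one_{W_Q}(x,y)$, where
\[
 W_Q:=\bigcup_{P\text{ child of }Q}P\times(B_Q\setminus B_P).
\]
Since the balls $B_Q$ are nested along each branch of $\D$, the sets $W_Q$
are pairwise disjoint. Put $G:=\sum_{Q\in\mathcal B}G_Q$.

\emph{Step 2: We show that $\|[b,T]-G\|\lesssim\lambda$.}
Fix bounded functions $f$ and $g$ with bounded supports, and set
\[
 H_Q':=H_Q-\sum_{P\in\mathcal B,\,P\subset Q}G_P.
\]
We assign to each cube $Q$ a disjoint family $\mathcal P(Q)$ of proper
subcubes. If $Q\in\mathcal B$, then $\mathcal P(Q)$ is the set of its
children, and $H'_Qf=\sum_{P\in\mathcal P(Q)}H'_Pf$.

Let $Q\notin\mathcal B$. Put $F_1:=f\one_{B_Q}$,
$F_2:=(b-b_{B_Q})f\one_{B_Q}$, and
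\[
 E:=\bigcup_{i=1}^2\left\{x\in Q:|TF_i(x)|+T_*F_i(x)+MF_i(x)
 >C_2\fint_{B_Q}|F_i|\,d\mu\right\}.
\]
By the weak type estimates, $\mu(E)\le c_0\mu(Q)/4$ if $C_2$ is large.
Consider the maximal cubes $P\subset Q$ with $\mu(P\cap E)>c_0\mu(P)$. They
are proper subcubes of $Q$, cover $E$ up to a null set, and have total
measure at most $\mu(Q)/4$. By maximality and \eqref{eq:child}, each such $P$
contains a point $z\notin E$. For $x\in P$, \eqref{eq:CZ} gives
\[
 |T(F_i\one_{X\setminus B_P})(x)|\lesssim T_*F_i(z)+MF_i(z)
 \lesssim\fint_{B_Q}|F_i|\,d\mu.
\]
If no child of $Q$ contains a member of $\mathcal B$, let $\mathcal P(Q)$ be
the family of these maximal cubes. Otherwise, let $P_0$ be the unique such
child, and let $\mathcal P(Q)$ consist of $P_0$ and the maximal cubes
disjoint from it. On $P_0$, the size estimate in \eqref{eq:CZ} gives
$|T(F_i\one_{X\setminus B_{P_0}})|\lesssim\fint_{B_Q}|F_i|\,d\mu$. In either
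case, $\sum_{P\in\mathcal P(Q)}\mu(P)\le\frac34\mu(Q)$ and
\[
 \left|\one_QTF_i-\sum_{P\in\mathcal P(Q)}\one_PT(F_i\one_{B_P})\right|
 \lesssim\one_Q\fint_{B_Q}|F_i|\,d\mu\qquad\text{almost everywhere.}
\]
Every member of $\mathcal B$ inside $Q$ lies in a cube of $\mathcal P(Q)$, so
the terms $G_P$ cancel in the next formula:
\begin{align}\label{eq:step}
 \left|H'_Qf-\sum_{P\in\mathcal P(Q)}H'_Pf\right|
 &=\left|H_Qf-\sum_{P\in\mathcal P(Q)}H_Pf\right|\notag\\
 &\lesssim\one_Q\left[|b-b_{B_Q}|\fint_{B_Q}|f|\,d\mu
 +\fint_{B_Q}|b-b_{B_Q}||f|\,d\mu\right].
\end{align}

Choose $k$ so that $\delta^k$ exceeds both the diameter of
$\operatorname{supp}f\cup\operatorname{supp}g$ and $r_P$ for all
$P\in\mathcal B$. If $Q\in\D_k$ meets $\operatorname{supp}g$, then
$\one_Q([b,T]-G)f=H'_Qf$. Starting from these cubes, iterate
$Q\mapsto\mathcal P(Q)$. Let $\mathcal S$ be the family of cubes outside
$\mathcal B$ that occur. It is sparse, with
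$E_Q:=Q\setminus\bigcup_{P\in\mathcal P(Q)}P$. In particular,
$\sum_{Q\in\mathcal S}\mu(Q)<\infty$. As $\mathcal B$ is finite, the
iteration terminates at almost every point. Summing \eqref{eq:step} and using
H\"older's inequality, we obtain
\[
 |\langle([b,T]-G)f,g\rangle|\lesssim\sum_{Q\in\mathcal S}
 \Omega_Q\,\mu(Q)\,\mathsf A_{B_Q}f\,\mathsf A_{B_Q}g.
\]
Since $\Omega_Q\le C_1\lambda$ on $\mathcal S$, \eqref{eq:form} and density
prove the claim of this step.

\emph{Step 3: Approximation of $G$.}
Let $Q\in\mathcal B$ and $L_Q\in\mathbb N$. For each child $P$ of $Q$, replace
$K$ on $P\times(B_Q\setminus B_P)$ by the approximation in \eqref{eq:order}
for the ball $B(x_P,2r_P)$, with $L=L_Q$. The factor $b(x)-b(y)$ at most
doubles the rank. This gives an operator $R_Q$ of rank at most $CL_Q$ such
that the kernel of $G_Q-R_Q$ is bounded by
\begin{equation}\label{eq:error}
 CL_Q^{-\beta}\,\frac{|b(x)-b(y)|}{\mu(Q)}\,\one_{W_Q}(x,y),
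 \qquad\text{where }W_Q\subset Q\times B_Q.
\end{equation}
Let $\mathcal F_0$ be the set of $Q\in\mathcal B$ with
$\Omega_Q\le2C_1\lambda$. For $j\ge1$, let $\mathcal F_j$ be the set of
$Q\in\mathcal B$ with $2^jC_1\lambda<\Omega_Q\le2^{j+1}C_1\lambda$. By
\eqref{eq:count}, $\sharp\mathcal F_j\lesssim2^{-j\theta}N$. Split
$\mathcal F_j$ into the sparse families $\mathcal F_j^i$ of
Lemma~\ref{lem:sparse}, and choose
\[
 L_Q:=\lceil2^{j\tau+i/2}\rceil\qquad\text{for }Q\in\mathcal F_j^i.
\]
Since $\tau<\theta$, the operator $R':=\sum_{Q\in\mathcal B}R_Q$ satisfies
\[
 \rank R'\lesssim N\sum_{i,j\ge0}2^{-j\theta-i}2^{j\tau+i/2}\lesssim N.
\]

Suppose that $\beta\tau>1$. By \eqref{eq:error} and H\"older's inequality,
\[
 |\langle(G_Q-R_Q)f,g\rangle|\lesssim
 L_Q^{-\beta}\Omega_Q\,\mu(Q)\,\mathsf A_{B_Q}f\,\mathsf A_{B_Q}g.
\]
Applying \eqref{eq:form} to each $\mathcal F_j^i$, we get
\[
 \|G-R'\|\lesssim\lambda\sum_{i,j\ge0}2^{j(1-\beta\tau)}2^{-i\beta/2}
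 \lesssim\lambda.
\]
So we may take $R:=R'$.

Suppose instead that $p=2$ and $\theta+2\beta\tau>2$. Put $t:=(\sigma/2)'$.
Condition \eqref{eq:open} says that, for all balls $B$,
\[
 \left(\fint_Bw^t\,d\mu\right)^{1/t}\fint_Bw^{-1}d\mu
 +\fint_Bw\,d\mu\left(\fint_Bw^{-t}d\mu\right)^{1/t}\lesssim1.
\]
Hence H\"older's inequality gives
\[
 \fint_{B_Q}\fint_{B_Q}|b(x)-b(y)|^2\frac{w(x)}{w(y)}\,d\mu(x)\,d\mu(y)
 \lesssim\Omega_Q^2.
\]
The sets $W_Q$ are disjoint, so the Hilbert--Schmidt norm on $L^2(w)$
satisfies
\[
 \|G-R'\|_{\rm HS}^2\lesssim\sum_{Q\in\mathcal B}L_Q^{-2\beta}\Omega_Q^2
 \lesssim\lambda^2N\sum_{j\ge0}2^{j(2-\theta-2\beta\tau)}\lesssim\lambda^2N.
\]
Thus $s_{N+1}(G-R')\lesssim\lambda$. We obtain $R$ by adding to $R'$ a best
approximation of $G-R'$ of rank at most $N$.

\emph{Step 4: Conclusion.}
Letting $\lambda$ decrease to $\omega_n^*$, we find an integer $C$ such that
$a_{Cn}([b,T])\lesssim\omega_n^*$ for all $n$. For $n=1$ we have $N=0$, so
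$\|[b,T]\|\lesssim\omega_1^*$. These two bounds and \eqref{eq:regular} give
$a_n([b,T])\lesssim\omega_n^*$ for all $n$.
\end{proof}

\subsection{The Lower Bound}

The following lemma is a variant of the testing arguments in \cite{RS,Hy21}.

\begin{lemma}\label{lem:test}
For every $b\in\BMO$ and $Q\in\D$, there are functions $f_Q$ and $g_Q$ with
$|f_Q|,|g_Q|\le\one_{CB_Q}$ and
$\langle[b,T]f_Q,g_Q\rangle\gtrsim\mu(Q)\omega_Q$.
\end{lemma}

\begin{proof}
Write $B:=B_Q=B(y_0,r)$, and apply \eqref{eq:nondeg} at $y_0$ with radius
$C_3r$, where $C_3$ is large. We get a point $x_0$. We may assume that
$K_0:=K(x_0,y_0)$ satisfies $|K_0|\ge c_K/[2V(y_0,C_3r)]$, because the other
case is symmetric. Put $\widetilde B:=B(x_0,r)$. By \eqref{eq:CZ},
\[
 |K-K_0|\lesssim\frac{C_3^{-\eta}}{V(y_0,C_3r)}\qquad\text{on }\widetilde B\times B.
\]
Fix $C_3$ so that $|K-K_0|\le|K_0|/6$ there. Let
\[
 I:=\fint_{\widetilde B}\fint_B|b(x)-b(y)|\,d\mu(y)\,d\mu(x),\quad
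 I_1:=\fint_B|b-b_{\widetilde B}|\,d\mu,\quad
 I_2:=\fint_{\widetilde B}|b-b_B|\,d\mu.
\]
Then $\omega_Q\le2I_1\le2I$ and $I\le2I_1+I_2$. If $I_1\ge I/3$, take
$g_Q:=\one_{\widetilde B}$ and
$f_Q:=\overline{\operatorname{sgn}(b_{\widetilde B}-b)}\,\one_B$. Otherwise
$I_2\ge I/3$, and we take
$g_Q:=\overline{\operatorname{sgn}(b-b_B)}\,\one_{\widetilde B}$ and
$f_Q:=\one_B$. Writing $K=K_0+(K-K_0)$, we get in both cases
\[
 |\langle[b,T]f_Q,g_Q\rangle|\ge|K_0|\mu(B)\mu(\widetilde B)
 \left(\frac I3-\frac I6\right)\gtrsim\mu(Q)\omega_Q.
\]
Finally, multiply $f_Q$ by a suitable constant of modulus one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $U:=[b,T]$ and $a_n:=a_n(U)$. By Proposition~\ref{prop:upper} and
\eqref{eq:regular}, it remains to show that $\omega_n^*\lesssim a_n$. We
first prove that
\begin{equation}\label{eq:average}
 2^J\omega^*_{2^J}\lesssim\sum_{j=0}^J2^ja_{2^j}
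 \qquad\text{for all integers }J\ge0.
\end{equation}
Let $0<\lambda<\omega^*_{2^J}$. There are $2^J$ cubes with
$\omega_Q>\lambda$, and Lemma~\ref{lem:sparse} gives a sparse subfamily
$\mathcal S$ containing at least half of them. Define
\[
 Sf:=\sum_{Q\in\mathcal S}\frac{\langle f,g_Q\rangle}{\mu(Q)}f_Q.
\]
Then $\rank S\le2^J$, and $\|S\|\lesssim1$ on $L^p(w)$ by \eqref{eq:form}.
By Lemma~\ref{lem:test},
\[
 \tr(SU)=\sum_{Q\in\mathcal S}\frac{\langle Uf_Q,g_Q\rangle}{\mu(Q)}
 \gtrsim2^J\lambda.
\]
Given $\epsilon>0$, choose operators $R_j$ with $\rank R_j<2^j$ and
$\|U-R_j\|\le a_{2^j}+\epsilon$. Then $R_0=0$, and
\[
 SU=\sum_{j=1}^JS(R_j-R_{j-1})+S(U-R_J).
\]
The trace of a finite rank operator on a Banach space is the sum of its
eigenvalues, so its modulus is at most the rank times the norm. Therefore
$|\tr(SU)|\lesssim\sum_{j=0}^J2^j(a_{2^j}+\epsilon)$, and
\eqref{eq:average} follows.

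Let $0\le J_0\le J$. By Proposition~\ref{prop:upper}, \eqref{eq:regular}, and
$\theta>1$,
\[
 \sum_{0\le j<J-J_0}2^ja_{2^j}\lesssim
 \sum_{0\le j<J-J_0}2^j2^{(J-j)/\theta}\omega^*_{2^J}
 \lesssim2^{-J_0(1-1/\theta)}\,2^J\omega^*_{2^J}.
\]
Since $\omega^*_{2^J}<\infty$, we can fix $J_0$, independently of $b$ and $J$,
so that these terms are absorbed by the left-hand side of \eqref{eq:average}.
The remaining terms sum to at most $2^{J+1}a_{2^{J-J_0}}$. Given $n$, choose
$J$ with $n\le2^{J-J_0}<2n$. Using \eqref{eq:regular} once more, we conclude
that
\[
 \omega_n^*\lesssim\omega^*_{2^J}\lesssim a_{2^{J-J_0}}\le a_n.\qedhere
\]
\end{proof}

\section{The Critical Rate of Decay}\label{sec:critical}

Assume the hypotheses of Theorem~\ref{thm:critical}. By the theorem of Keith
and Zhong \cite{KZ}, $X$ supports a $q$-Poincar\'e inequality for some
$q\in[1,d)$, with a dilation $\Lambda$. So Theorem~\ref{thm:main} applies.
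Increasing $q$, we may assume that $d-1<q<d$.

Proposition~\ref{prop:count} gives every exponent $\theta<d$, and we now need
$\theta=d$. For a finite family $\mathcal F\subset\D$, put
$\Gamma_{\mathcal F}:=\sum_{P\in\mathcal F}r_P^{-q}\one_P$. At each point,
this sum is comparable to its largest term. Hence
\begin{equation}\label{eq:Gamma}
 \int_X\Gamma_{\mathcal F}^{d/q}\,d\mu\lesssim
 \sum_{P\in\mathcal F}r_P^{-d}\mu(P)\lesssim\sharp\mathcal F.
\end{equation}

\begin{lemma}\label{lem:single}
Let $b\in\BMO$ and $\lambda>0$ with $N(\lambda)<\infty$. For $Q\in\D$, let
$\mathcal F_Q$ be the family of cubes $P\subset2\Lambda B_Q$ with
$\omega_P>\lambda$. Then
\begin{equation}\label{eq:single}
 \omega_Q^q\lesssim\lambda^q\left(1+r_Q^q\fint_{2\Lambda B_Q}
 \Gamma_{\mathcal F_Q}\,d\mu\right)
 \quad\text{and}\quad
 \omega_Q^d\lesssim\lambda^d(1+\sharp\mathcal F_Q).
\end{equation}
\end{lemma}

\begin{proof}
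We construct a function $\ell$ for Lemma~\ref{lem:smooth}, starting with
$\ell\equiv r_Q$. Suppose that, for the current $\ell$, some
$x\in\Lambda B_Q$ has $\omega_{P(x)}>\lambda$. Then $P:=P(x)\in\mathcal F_Q$,
and we replace $\ell$ by $\min\{\ell,\varphi_P\}$, where
\[
 \varphi_P(y):=\frac\delta2r_P+\frac\delta{16}\rho(y,x_P).
\]
The new function is again $\frac\delta{16}$-Lipschitz and bounded away from
zero. It is less than $\delta r_P$ on $P$, so $P$ is never selected again.
The process therefore stops, and then $\omega_{P(x)}\le\lambda$ for all
$x\in\Lambda B_Q$.

Before the replacement, $\ell(x)\le r_P$ and hence
$\ell(y)\le2r_P+\frac\delta{16}\rho(y,x_P)$ for all $y$. So the replacement
increases $\int_{\Lambda B_Q}\ell^{-q}d\mu$ by at most
\[
 \int_X\left\{\varphi_P(y)^{-q}
 -\left[2r_P+\frac\delta{16}\rho(y,x_P)\right]^{-q}\right\}d\mu(y)
 \lesssim\int_X\frac{r_P\,d\mu(y)}{[r_P+\rho(y,x_P)]^{q+1}}
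 \lesssim r_P^{d-q},
\]
because $q+1>d$. For the final $\ell$, we thus have
\[
 \int_{\Lambda B_Q}\ell^{-q}d\mu\lesssim r_Q^{d-q}
 +\int_{2\Lambda B_Q}\Gamma_{\mathcal F_Q}\,d\mu.
\]
Lemma~\ref{lem:smooth} now gives the first estimate in \eqref{eq:single}. The
second follows from it by H\"older's inequality and \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Theorem~\ref{thm:main} and \eqref{eq:regular}, we have
$a_n([b,T])\sim\omega_n^*$.

(i) Let $N(\lambda)<\infty$ and $\mathcal F:=\{P:\omega_P>\lambda\}$, and put
$h:=(M\Gamma_{\mathcal F})^{1/q}$. If $t$ exceeds a large constant and
$\omega_Q>t\lambda$, then \eqref{eq:single} gives $h\ge ct/r_Q$ on $Q$. Since
$\mu(Q)\sim r_Q^d$, the maximal theorem on $L^{d/q}(\mu)$ and
\eqref{eq:Gamma} yield
\[
 N(t\lambda)\lesssim\int_X\sum_{k:\,ct\delta^{-k}\le h(x)}\delta^{-kd}\,d\mu(x)
 \lesssim t^{-d}\int_Xh^d\,d\mu\lesssim t^{-d}N(\lambda).
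\]
As in the proof of \eqref{eq:regular}, it follows that
$\omega_n^*\lesssim(n'/n)^{1/d}\omega^*_{n'}$ for $n\le n'$. The last
assertion of (i) holds because $\|b\|_{\BMO}\lesssim\omega_1^*$ by the proof
of Lemma~\ref{lem:compare}.

(ii) The first equivalence follows from (i). By Lemma~\ref{lem:compare},
\[
 \sup_nn(\omega_n^*)^d=\sup_{\lambda>0}\lambda^dN(\lambda)
 \sim\sup_{\lambda>0}\lambda^d\nu(\{m_b>\lambda\}).
\]
Here $d\nu\sim r^{-d-1}dr\,d\mu$. Hyt\"onen and Korte
\cite[Theorem~1.6]{HK} proved that, on a complete doubling space with a
$d$-Poincar\'e inequality, $d>1$, the norm of $m_b$ in
$L^{d,\infty}(r^{-d-1}dr\,d\mu)$ is comparable to $\|b\|_{\dot M^{1,d}}$ for
every $b\in L^1_{\rm loc}(\mu)$; see also \cite{HYYZ}. This proves (ii).

(iii) Put $F(n):=n\alpha_n^d$ and
$\widetilde F(t):=\inf_{k\in\mathbb N}(1+t/k)F(k)$ for $t\ge0$. The function
$\widetilde F$ is nonnegative, nondecreasing, and concave. We have
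$\widetilde F(n)\sim F(n)$, since $F(k)\gtrsim F(n)$ for $k\ge n$ and
$F(k)/k\ge F(n)/n$ for $k\le n$. Define $c_j\ge0$ by
$\sum_{j\le n}c_j^d=\widetilde F(n)$. By concavity, $\{c_j\}$ is
nonincreasing.

Choose points $z_j$, and cubes $Q_j\in\D_0$ containing them, so far apart that
the balls $2\Lambda B_{Q_j}$ are pairwise disjoint. Define
\[
 b:=\sum_{j\ge1}c_j\,[1-\rho(\cdot,z_j)]_+.
\]
This function is bounded and Lipschitz. Let $b_n$ be the sum of its first $n$
terms. Then $\|b-b_n\|_{L^\infty}\le c_{n+1}$, and
$\sum_{j\le n}c_j\one_{B(z_j,1)}$ is admissible in the definition of
$\|b_n\|_{\dot M^{1,d}}$. By (ii) and the boundedness of $T$ on $L^p(w)$,
\[
 a_n([b,T])\le a_n([b_n,T])+\|[b-b_n,T]\|
 \lesssim\left[\frac{\widetilde F(n)}n\right]^{1/d}+c_{n+1}\lesssim\alpha_n.
\]
On the other hand, $b\ge c_j/2$ on $B(z_j,1/2)$. By connectedness, $b$
vanishes on a ball of radius $1$ inside $B_{Q_j}$. Hence
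$\omega_{Q_j}\gtrsim c_j$. For $\lambda>\omega_n^*$, sum the second estimate
in \eqref{eq:single} over $Q_1,\dots,Q_n$. The families $\mathcal F_{Q_j}$
are disjoint, so
\[
 n\alpha_n^d\sim\sum_{j\le n}c_j^d\lesssim\lambda^d[n+N(\lambda)]\le2n\lambda^d.
\]
Thus $\alpha_n\lesssim\omega_n^*\lesssim a_n([b,T])$.
\end{proof}

\section{Sharpness of the Geometric Hypotheses}\label{sec:sharp}

The line supports a $1$-Poincar\'e inequality and has $q=d=1$. For an integer
$d\ge2$, the double cone
\[
 X:=\{(x_1,x')\in\mathbb R\times\mathbb R^{d-1}:|x'|\le|x_1|\},
\]
with the Euclidean metric and measure, is complete and Ahlfors $d$-regular.
It supports a $q$-Poincar\'e inequality for every $q>d$, by Morrey's
inequality on its two convex halves $X_\pm:=X\cap\{\pm x_1\ge0\}$; compare
\cite[Example~A.23]{BB}. In both examples below, the operator is
nondegenerate and has every approximation order.

\begin{proposition}\label{prop:sharp}
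Let $p=2$ and $w=1$.
\begin{enumerate}[\rm(i)]
\item On $\mathbb R$, the lower bound in \eqref{eq:main} fails for the Hilbert
transform.
\item On the double cone, the upper bound in \eqref{eq:main} fails for
$T:=\one_XR_1\one_X$, where $R_1$ is the first Riesz transform.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $b(x):=(x+i)^{-1}$, the kernel of the commutator is a multiple of
$b(x)b(y)$, so the commutator has rank one. But $m_b>0$ everywhere, and hence
$m_b^*(n)>0$ for all $n$.

(ii) For large $J$, let
\[
 b(x):=\operatorname{sgn}(x_1)\min\left\{1,
 \left(2-\frac{|\log|x||}J\right)_+\right\}.
\]
If $r\le|x|/2$, then $B(x,r)$ meets only one of $X_\pm$, and
$m_b(x,r)\lesssim1/J$. If $r>|x|/2$, then $m_b(x,r)=0$ for $r<e^{-2J}/3$ and
$m_b(x,r)\lesssim e^{-dJ}$ for $r>e^{3J}$. The remaining pairs $(x,r)$ have
$\nu$-measure at most $C_4J$, for some integer $C_4$. So, for integer $J$,
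\begin{equation}\label{eq:drop}
 m_b^*(C_4J)\lesssim1/J.
\end{equation}

Let $\Sigma:=X_+\cap\mathbb S^{d-1}$. Embed $L^2(-J,J)$ isometrically in
$L^2(X_\pm)$ by sending $f$ to a constant multiple of
$|x|^{-d/2}f(\log|x|)$. Since $b=\pm1$ on the supports of these functions,
the compression of $[b,T]$ from $X_-$ to $X_+$ is the operator on
$L^2(-J,J)$ with kernel $k(t-t')$, where
\[
 k(t):=c\,e^{dt/2}\int_\Sigma\int_\Sigma
 \frac{e^t\xi_1+\zeta_1}{|e^t\xi+\zeta|^{d+1}}\,d\xi\,d\zeta
\]
and $c>0$ is independent of $J$. The function $k$ is positive and even, and
$k(t)\lesssim e^{-d|t|/2}$. Its Fourier transform
$\widehat k(\xi):=\int k(t)e^{-it\xi}dt$ is therefore real analytic and has
only isolated zeros. Choose $\epsilon>0$ so that
$\{|\widehat k|>\epsilon\}$ has Lebesgue measure greater than $2\pi C_4$.

By the Kac--Murdock--Szeg\H o theorem \cite{KMS}, the truncated convolution
operator has at least
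\[
 [1-o(1)]\,\frac J\pi\left|\{|\widehat k|>\epsilon\}\right|
\]
eigenvalues of modulus greater than $\epsilon$, as $J\to\infty$. Hence
$s_{C_4J}([b,T])\ge\epsilon$ for large $J$. In view of \eqref{eq:drop}, the
upper bound in \eqref{eq:main} cannot hold with a constant independent of
$b$.
\end{proof}

\end{document}
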